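\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,titlesec,hyperref}

\titleformat{\section}{\large\bfseries}{\thesection.}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of Golowich's Bound on the $m$-Degenerate Chromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\it $m$-degenerate chromatic number} $\chi_m(D)$ of a digraph $D$ is the least number of colors needed to color its vertices so that every color class is weakly $m$-degenerate. Golowich proved that $\chi_m(D) \leq \frac{2\Delta(D)}{4m+1} + O(1)$ when $D$ has no directed 2-cycle. We give a short, self-contained proof of the exact form of this bound. The Brooks-type theorem behind the earlier proofs is replaced by a rotation of colors around two cycles at the end of a longest directed path. With one more counting step, the argument gives the stronger bound $\chi_m(D) \leq \left\lceil \frac{\Delta(D)+2}{2m+1} \right\rceil$.
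\end{abstract}

\section{Introduction}
The {\it digraph chromatic number} $\chi_A(D)$, due to Neumann-Lara \cite{neumann}, is the least number of colors in a coloring of the vertices of a digraph $D$ with no monochromatic directed cycle. Our digraphs are finite and have no loops or parallel edges, and an {\it oriented graph} is a digraph with no directed 2-cycle. We write $\Delta(D)$ for the maximum of the total degree $d^+(v) + d^-(v)$ over the vertices $v$ of $D$, and $\tilde\Delta(D)$ for the maximum of $\sqrt{d^+(v)d^-(v)}$.

Greedy coloring gives $\chi_A(D) \leq \lfloor \Delta(D)/2 \rfloor + 1$. For oriented graphs with $\Delta(D) > 2$, the directed version of Brooks' theorem \cite{mohar, hm_gallai} lowers this to $\lceil \Delta(D)/2 \rceil$. McDiarmid and Mohar conjectured that oriented graphs in fact satisfy $\chi_A(D) = O(\Delta(D)/\log \Delta(D))$; see \cite{hm_two}.

Golowich \cite{golowich} reduced the constant $1/2$ to $2/5$, and did so in a more general setting. Fix a positive integer $m$. A set $S$ of vertices is {\it weakly $m$-degenerate} if every nonempty $T \subseteq S$ contains a vertex with fewer than $m$ out-neighbors in $T$ or fewer than $m$ in-neighbors in $T$. A {\it $(k,m)$-degenerate coloring} gives each vertex one of $k$ colors so that every color class is weakly $m$-degenerate, and $\chi_m(D)$ is the least $k$ for which $D$ has such a coloring. In particular, $\chi_1(D) = \chi_A(D)$. Our purpose is to give a simpler proof of the main theorem of \cite{golowich}.

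\begin{theorem}[Golowich \cite{golowich}]
\label{thm:main}
For every positive integer $m$ and every oriented graph $D$,
\[
\chi_m(D) \leq \left\lfloor \frac{\Delta(D) - \left\lfloor \frac{\Delta(D)+1}{4m+1} \right\rfloor}{2m} \right\rfloor + 1.
\]
\end{theorem}

Following Borodin and Kostochka \cite{bk} and Catlin \cite{catlin}, Golowich uses a partition theorem of Lov\'asz \cite{lovasz} to reduce Theorem \ref{thm:main} to the statement that two colors suffice when $\Delta(D) \leq 4m$. This reduction is easy, and we keep it. The difficulty lies in the two-color statement. In \cite{golowich} it is proved by passing to a critical digraph, finding $m+1$ in-neighbors or out-neighbors of a vertex whose deletion leaves the digraph connected, and building from them an ordering for greedy coloring.

For $m = 1$, short proofs were later given by Akbari, Ghodrati, Jabalameli and Saghafian \cite{akbari}, for a version of the bound in terms of the maximum in- and out-degree, and by Kawarabayashi and Picasarri-Arrieta \cite{kp}, who obtained $\chi_A(D) \leq \Delta(D)/3 + 2$. Both quote the two-color statement that they need, from Mohar \cite{mohar} and from Picasarri-Arrieta \cite{picasarri} respectively. Aboulker and Aubian \cite{aa} gave four proofs of the directed Brooks' theorem, which also covers only $m = 1$. For general $m$, the two-color statement follows from theorems of Bang-Jensen, Schweser and Stiebitz \cite{bss} and of Gon\c{c}alves, Picasarri-Arrieta and Reinald \cite{gpr}. These describe, block by block, all obstructions to much more general coloring problems, and their proofs are correspondingly longer.

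We prove the two-color statement directly, for all $m$ at once, with no connectivity argument and no case analysis. The basic move, in which an uncolored vertex takes the color of a neighbor, is known: it appears for degenerate colorings in \cite[Claim 2]{bss}. Shifting colors around a cycle by such moves goes back to Gallai \cite{gallai}, and was used for digraphs by Harutyunyan and Mohar \cite{hm_gallai}. The cycle closed by the farthest neighbor of the end of a maximal path is used in Zaj\k{a}c's proof of Brooks' theorem \cite{zajac}. What we add is the observation that, in an oriented graph, shifting around this cycle and then around the cycle closed by the {\it nearest} out-neighbor gives an immediate contradiction.

The same idea improves the bound.

\begin{theorem}
\label{thm:strong}
For every positive integer $m$ and every oriented graph $D$,
\[
\chi_m(D) \leq \left\lceil \frac{\Delta(D)+2}{2m+1} \right\rceil.
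\]
\end{theorem}

For $m = 1$ this is the bound of \cite{kp}, up to the additive constant. We know of no earlier proof for $m \geq 2$.

Section \ref{sec:colorings} contains the whole proof of Theorem \ref{thm:main}. Section \ref{sec:strong}, which is not needed for that proof, establishes Theorem \ref{thm:strong} and deduces a bound in terms of $\tilde\Delta(D)$. Section \ref{sec:conclusion} closes with some remarks.

\section{Digraph colorings by rotation}
\label{sec:colorings}
We first handle two colors, and then combine two-colorings using the theorem of Lov\'asz. Weak degeneracy is inherited by subsets, and the only other property of it that we need is the following.

\medskip
\noindent{\bf Extension rule.} {\it If $S$ is weakly $m$-degenerate and $v$ has fewer than $m$ out-neighbors in $S$ or fewer than $m$ in-neighbors in $S$, then $S \cup \{v\}$ is weakly $m$-degenerate.}
\medskip

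\noindent Indeed, a subset of $S \cup \{v\}$ either lies in $S$ or contains $v$, and in the second case $v$ is the vertex that the definition asks for.

\begin{lemma}
\label{lem:two}
If $D$ is an oriented graph with $\Delta(D) \leq 4m$, then $\chi_m(D) \leq 2$.
\end{lemma}

\begin{proof}
By a {\it coloring} we mean a $(2,m)$-degenerate coloring. Let $D$ be a counterexample with the fewest vertices. For each vertex $v$, the digraph $D - v$ has a coloring, and no such coloring extends to $D$. By the extension rule, $v$ then has at least $m$ out-neighbors and at least $m$ in-neighbors of each color. Since its total degree is at most $4m$,
\begin{equation}
\label{eq:balance}
\begin{gathered}
\text{for every vertex $v$ and every coloring of $D - v$,}\\
\text{$v$ has exactly $m$ out-neighbors of each color.}
\end{gathered}
\end{equation}
Given a coloring of $D - v$ and an edge $v \to u$, we may therefore {\it slide} along this edge: erase the color of $u$ and give it to $v$. Only $m-1$ out-neighbors of $v$ still have that color, so by the extension rule the result is a coloring of $D - u$.

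Let $x_n \to \cdots \to x_1 \to v$ be a longest directed path in $D$. It contains all $2m$ out-neighbors of $v$. Let $a$ be the smallest and $b$ the largest index $j$ with $v \to x_j$. Since $D$ is oriented, $a \geq 2$. For $j \in \{a,b\}$, sliding once around the cycle $v \to x_j \to \cdots \to x_1 \to v$ turns any coloring of $D - v$ into another one. It changes the colors of $x_1, \ldots, x_j$ by
\[
(c_1, c_2, \ldots, c_j) \longmapsto (c_j, c_1, \ldots, c_{j-1})
\]
and leaves all other colors as they were. Call this a {\it $j$-rotation}.

Take any coloring of $D - v$. By (\ref{eq:balance}), both colors occur on $x_1, \ldots, x_b$, so two consecutive vertices in this list have different colors. After a suitable number of $b$-rotations, $x_{a-1}$ and $x_a$ have different colors. Now one $a$-rotation changes the color of $x_a$ and of no other out-neighbor of $v$. Hence (\ref{eq:balance}) cannot hold both before and after it, a contradiction.
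\end{proof}

Next is the theorem of Lov\'asz, with its standard proof. Parts of a partition may be empty, and $D[S]$ denotes the subgraph induced by $S$.

\begin{lemma}[Lov\'asz \cite{lovasz}]
\label{lem:lovasz}
If $w_1, \ldots, w_s$ are positive integers whose sum exceeds $\Delta(D)$, then $V(D)$ has a partition $V_1, \ldots, V_s$ with $\Delta(D[V_i]) < w_i$ for all $i$.
\end{lemma}

\begin{proof}
Choose a partition minimizing $\sum_i e_i/w_i$, where $e_i$ is the number of edges of $D[V_i]$. Let $v \in V_i$, and for each $j$ let $d_j$ be the number of edges, in either direction, between $v$ and $V_j$. Since $\sum_j d_j < \sum_j w_j$, some $j$ has $d_j < w_j$. If $d_i \geq w_i$, then moving $v$ to $V_j$ changes the sum by $d_j/w_j - d_i/w_i < 0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\Delta = \Delta(D)$, $t = \left\lfloor \frac{\Delta+1}{4m+1} \right\rfloor$ and $k = \left\lfloor \frac{\Delta - t}{2m} \right\rfloor + 1$. Then
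\[
2mk \geq \Delta + 1 - t \geq 4mt,
\]
so $k \geq 2t$. Apply Lemma \ref{lem:lovasz} with $t$ weights equal to $4m+1$ and $k - 2t$ weights equal to $2m$; their sum is $2mk + t > \Delta$. By Lemma \ref{lem:two}, two colors suffice for each part of the first kind. A part of the second kind induces a subgraph of maximum total degree less than $2m$, so it is weakly $m$-degenerate and one color suffices. With disjoint sets of colors on different parts, we get $\chi_m(D) \leq 2t + (k - 2t) = k$.
\end{proof}

\noindent{\bf Remark.} The proof of Lemma \ref{lem:two} works equally well with $k \geq 2$ colors when $\Delta(D) \leq 2km$. It thus also gives the full Brooks-type bound of \cite{golowich}, namely $\chi_m(D) \leq \lceil \Delta(D)/(2m) \rceil$ for oriented graphs with $\Delta(D) > 2m$.

\section{Strengthened bounds for $\chi_m(D)$}
\label{sec:strong}
The hypothesis of Lemma \ref{lem:two} can be weakened considerably at the cost of a parity argument. The case $m = 1$ of the next lemma is due to Picasarri-Arrieta \cite{picasarri}, and the way we apply it follows the treatment of that case in \cite{kp}.

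\begin{lemma}
\label{lem:min}
If every vertex of an oriented graph $D$ has out-degree at most $2m$ or in-degree at most $2m$, then $\chi_m(D) \leq 2$.
\end{lemma}

\begin{proof}
Let $D$ be a counterexample with the fewest vertices. Colorings are again $(2,m)$-degenerate, with colors red and blue. Call a vertex $v$ {\it positive} if $d^+(v) \leq 2m$ and {\it negative} otherwise. Let $N(v)$ be the set of out-neighbors of $v$ if $v$ is positive, and the set of in-neighbors if $v$ is negative, so that $|N(v)| \leq 2m$. By the extension rule,
\begin{equation}
\label{eq:balance2}
\begin{gathered}
\text{for every vertex $v$ and every coloring of $D - v$,}\\
\text{$N(v)$ has exactly $m$ vertices of each color.}
\end{gathered}
\end{equation}
Let $H$ be the digraph on $V(D)$ with an edge $v \to u$ whenever $u \in N(v)$. As before, we may slide along the edges of $H$, and hence rotate colors around its directed cycles. Since $D$ is oriented, the two vertices of any directed 2-cycle of $H$ have opposite signs.

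The end $v$ of a longest directed path in $H$ lies on a directed cycle
\[
C: \quad v \to x_b \to \cdots \to x_1 \to v
\]
of $H$ that contains all of $N(v)$. Take a coloring of $D - v$, and let $r$ be the number of red vertices among $x_1, \ldots, x_b$. Each $x_i$ is red in exactly $r$ of the colorings produced by $b$ successive $b$-rotations. Counting the red vertices of $N(v)$ over these $b$ colorings gives $2mr = bm$, by (\ref{eq:balance2}). Thus $b = 2r$, so both colors occur on $C$ and the length $b+1$ of $C$ is odd.

Consequently some vertex $w$ of $C$ has the same sign as its predecessor. Slide along $C$ until $w$ is the uncolored vertex, and rewrite $C$ as $w \to y_b \to \cdots \to y_1 \to w$. Both colors occur on $y_1, \ldots, y_b$. We have $y_b \in N(w)$, while $y_1 \notin N(w)$ because $y_1$ and $w$ have the same sign. So the least $a$ with $y_a \in N(w)$ exists and is at least 2. Rotate the colors of $y_1, \ldots, y_b$ until $y_{a-1}$ and $y_a$ differ, and then rotate the colors of $y_1, \ldots, y_a$ once. The last rotation changes the color of exactly one vertex of $N(w)$, contradicting (\ref{eq:balance2}).
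\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Let $k = \left\lceil \frac{\Delta(D)+2}{2m+1} \right\rceil$. Apply Lemma \ref{lem:lovasz} with $\lfloor k/2 \rfloor$ weights equal to $4m+2$ and, if $k$ is odd, one weight equal to $2m$. Their sum is at least $(2m+1)k - 1 > \Delta(D)$. A part of the first kind induces a subgraph of maximum total degree at most $4m+1$, so two colors suffice for it by Lemma \ref{lem:min}. One color suffices for the remaining part, if there is one. This uses at most $k$ colors.
\end{proof}

As in \cite{golowich, kp}, a bound in terms of $\Delta(D)$ leads to one in terms of $\tilde\Delta(D)$.

\begin{corollary}
\label{cor:geo}
For every positive integer $m$ and every oriented graph $D$,
\[
\chi_m(D) \leq \left\lfloor \frac{\tilde\Delta(D)}{\sqrt{m(m+1)}} + \frac{1}{2m+1} \right\rfloor + 1.
\]
\end{corollary}

\begin{proof}
Write $\chi_m(D) = k+1$; we may assume $k \geq 1$. Deleting vertices does not increase $\tilde\Delta(D)$, so we may also assume that $\chi_m(D - v) \leq k$ for all $v$. By the extension rule, all in-degrees and out-degrees are then at least $km$. By Theorem \ref{thm:strong}, some vertex $v$ has total degree at least $(2m+1)k - 1$. Expanding $(d^+(v) - km)(d^-(v) - km) \geq 0$ gives $d^+(v)d^-(v) \geq km\,((m+1)k - 1)$. Therefore
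\[
\frac{\tilde\Delta(D)^2}{m(m+1)} \geq k\left(k - \frac{1}{m+1}\right) \geq \left(k - \frac{1}{2m+1}\right)^2,
\]
where the last inequality is equivalent to $(2m+1)k \geq m+1$. Taking square roots gives the result, since $k$ is an integer.
\end{proof}

For $m = 1$ we obtain $\chi_A(D) \leq \tilde\Delta(D)/\sqrt{2} + 4/3$, which implies the bound $\chi_A(D) \leq \lfloor \sqrt{2/3} \cdot \tilde\Delta(D) + 7/5 \rfloor$ of \cite{golowich}.

\section{Concluding remarks}
\label{sec:conclusion}
The proof of Theorem \ref{thm:main} uses the absence of directed 2-cycles only once, to get $a \geq 2$ in Lemma \ref{lem:two}. The hypothesis is needed there: a triangle with each edge present in both directions has $\Delta(D) = 4$ and $\chi_1(D) = 3$. Sliding, on the other hand, depends on the exact balance in (\ref{eq:balance}) and (\ref{eq:balance2}), which is no longer forced at a vertex whose in-degree and out-degree both exceed $2m$. We therefore do not expect rotations alone to yield the logarithmic factor conjectured by McDiarmid and Mohar.

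\end{document}
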